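\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,times}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Si}{\Sigma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\n}{\mathbf n}
\newcommand{\sep}{\mathfrak s}
\newcommand{\Area}{\mathrm{Area}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\title{A short proof of multiplicity one for mean curvature flow\\ with type-$I$ mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Li and Wang: for a closed embedded mean curvature flow in $\RR^3$ with type-$I$ mean curvature, blow-ups at the first singular time converge smoothly with multiplicity one. The evolution of the Gauss curvature shows that points of curvature concentration move with bounded speed. Such points are negligible for the heat equation, and so they cannot stop nearby sheets from drifting apart.
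\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the first singular time $T<+\infty$ of a family $\{M_t,\ 0\le t<T\}$ of closed smooth embedded surfaces in $\RR^3$ moving by
\begin{equation}\label{eq:MCF}
\frac{\partial \mathbf x}{\partial t}=-H\n .
\end{equation}
Here $\n$ is a unit normal, $A(X,Y)=\langle D_X\n,Y\rangle$ and $H=\operatorname{tr}A$.

\subsection{Singularities of mean curvature flow}

A singular point $(x_0,T)$ is studied through the flows
\begin{equation}\label{eq:blowup}
M^j_t=c_j\big(M_{T+c_j^{-2}t}-x_0\big),\qquad c_j\to+\infty .
\end{equation}
Building on Huisken's monotonicity formula \cite{Hui90}, Ilmanen \cite{Il} showed that a subsequence converges in the sense of measures to $\sqrt{-t}\,\Si$, counted with integer multiplicity. The surface $\Si$ is a smooth embedded \emph{self-shrinker}, that is, a solution of $H=\frac12\langle x,\n\rangle$. He conjectured that the multiplicity is always one.

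For mean convex flows this is due to White \cite{Wh00,Wh03}; see also Andrews \cite{An}. Li and Wang proved it when $H$ is bounded \cite{LW1}, and then when $H$ is of type-$I$ \cite{LW2}. Bamler and Kleiner \cite{BK} settled the conjecture in general. Recently Sun, Wang and Xue \cite{SWX} found a second general proof at the first singular time.

\subsection{The main theorems}

We give a new proof of the main theorem of \cite{LW2}.

\begin{theo}[Li--Wang]\label{theo:main}
Let $\{M_t,\ 0\le t<T\}$ be a closed smooth embedded mean curvature flow in $\RR^3$, and let $(x_0,T)$ be a singular point. Suppose that for some $\Lambda>0$,
\begin{equation}\label{eq:typeI}
\max_{M_t}|H|\le \frac{\Lambda}{\sqrt{T-t}},\qquad \forall\; t\in[0,T).
\end{equation}
Then every sequence $c_j\to+\infty$ has a subsequence along which the flows \eqref{eq:blowup} converge smoothly, with multiplicity one, on compact subsets of $\RR^3\times(-\infty,0)$. The limit is $\sqrt{-t}\,\Si$ for a nonempty properly embedded self-shrinker $\Si$.
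\end{theo}

As in \cite{LW2}, we deduce it from a statement about the \emph{rescaled flow}, whose velocity is $V\n$ with
\begin{equation}\label{eq:RMCF}
V=-H+\tfrac12\langle x,\n\rangle .
\end{equation}
The mean curvature only has to be bounded locally, as Li and Wang also remark.

\begin{theo}\label{theo:rescaled}
Let $\{\Si_t,\ t\ge0\}$ be a closed smooth embedded rescaled flow in $\RR^3$ such that
\begin{equation}\label{eq:hyp}
\sup_{t\ge0}\,d(\Si_t,0)<\infty,\qquad \sup_{t\ge 0}\ \sup_{\Si_t\cap B_R}|H|<\infty\quad\text{for every }R>0 .
\end{equation}
Then every sequence $t_i\to+\infty$ has a subsequence along which $\Si_{t_i+t}$ converges smoothly, with multiplicity one, on compact subsets of $\RR^3\times\RR$. The limit is a nonempty properly embedded self-shrinker independent of $t$.
\end{theo}

The lower bound of \cite{LW2} for the blow-up rate follows.

\begin{cor}\label{cor:rate}
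A closed smooth embedded mean curvature flow in $\RR^3$ with first singular time $T<+\infty$ satisfies $\limsup_{t\to T}\sqrt{T-t}\,\max_{M_t}|H|>0$.
\end{cor}

\subsection{Outline of the proof}

The proof of Theorem \ref{theo:rescaled} has three steps.

\medskip
\emph{Step 1. The singular set moves slowly.} The time derivative of $K\,d\mu$, where $K$ is the Gauss curvature, is a double divergence. Since $|A|^2=H^2-2K$ and $H$ is bounded, a concentration of $|A|^2\,d\mu$ can only travel with bounded speed. So during a time $h$, the points at which the convergence is not smooth stay in boundedly many balls of radius $O(h)$.

\medskip
\emph{Step 2. Normalize the gap between sheets by a quantile.} Let $\delta(t)$ be the largest $r\le 1$ such that the points of $\Si_t$ within distance $r$ of another sheet have Gaussian area at most $\frac12$. If $\delta$ is not bounded below, we take a limit along times at which it reaches a new minimum. The gap between two adjacent sheets, divided by $\delta$, converges off the singular set to an ancient solution $w\ge0$ of the linearized equation. By the choice of times, $w\ge1$ on a set of definite area arbitrarily far in the past.

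\medskip
\emph{Step 3. There is no such $w$.} The function $v=e^{-t/2}w$ is a supersolution of the drift heat equation. As $e^{-v}$ is bounded, a logarithmic cutoff shows that its Gaussian integral is monotone in spite of the singular set. This forces $w$ to tend to zero in measure as $t\to-\infty$. Hence $\delta$ is bounded below, which excludes multiple sheets along all sequences at once.

\subsection{Relation with other proofs}

The overall plan is that of Li and Wang \cite{LW1,LW2}: prove smooth convergence away from points moving with bounded speed, choose good times, and normalize the height difference to solve the linearized equation. The last device appears for self-shrinkers in Colding--Minicozzi \cite{CM1} and for mean convex flows in White \cite{Wh00}.

We carry out each part differently, and use no result of \cite{LW1,LW2}. The identity \eqref{eq:K} replaces their pseudolocality theorem. They choose times using the volume between the sheets, so they need $L^1$ bounds and asymptotics for $w$ at the singular set, which they obtain by extending the work of Kan--Takahashi \cite{KT}. A quantile and the bounded function $e^{-v}$ are insensitive to sets of small area, so we need no estimate of $w$ there. We also need neither $L$-stability, nor the compactness of the space of self-shrinkers, nor a comparison of the multiplicities of different limits.

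Our function $\sep$ is a variant of the separation function of Bamler and Kleiner \cite{BK}, defined by a chord-arc condition in the spirit of Huisken \cite{Hui98}. That the separation must grow relative to the parabolic scale is also the mechanism of \cite{BK}. There it is implemented by an integral estimate for $\log\sep$, which involves a smoothed regularity scale and an analysis of the necks. The proof in \cite{SWX} rests on a new monotonicity formula for the energy of harmonic extensions, estimates for the heat flow of functions built from the normal, and the compactness of self-shrinkers. None of these is needed here. Both papers prove more than Theorem \ref{theo:main}, and our argument depends on the bound for $H$, which enters through \eqref{eq:energy} and Lemma \ref{lem:transport}.

Finally, the point selection in Proposition \ref{prop:compact} is the usual one from $\epsilon$-regularity theory (Choi--Schoen \cite{CS}, Ecker \cite{Ec95}). Lemma \ref{lem:mono} is an instance of the classical removability of sets of zero capacity; compare Aronson \cite{Ar} and Takahashi--Yanagida \cite{TY}.

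\subsection{List of notations}

\begin{itemize}
\item $B_r(x)$: the open ball in $\RR^3$, with $B_r=B_r(0)$.
\item $\gamma(E)=\frac1{4\pi}\int_Ee^{-|x|^2/4}\,d\mu$: the Gaussian area of a subset $E$ of a surface.
\item $\cL=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle$: the drift Laplacian of a surface. It is symmetric with respect to $\gamma$.
\item $\cS_I=\{x : (x,t)\in\cS\text{ for some }t\in I\}$ and $\cS_t=\cS_{\{t\}}$, for $\cS\subset\RR^3\times\RR$.
\item $C$: a constant that may change from line to line. It may depend on the flow and on the radius $R$ under consideration, but not on $i$, $t$, $r$ or $h$.
\end{itemize}

\subsection{The organization}

Sections \ref{sec:compact}, \ref{sec:sheets} and \ref{sec:singular} contain Steps 1, 2 and 3 respectively. Section \ref{sec:singular} is independent of Section \ref{sec:sheets}. Theorem \ref{theo:main} and Corollary \ref{cor:rate} are deduced in Section \ref{sec:main}.

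\section{Weak compactness of the rescaled flow}\label{sec:compact}

In Sections \ref{sec:compact} and \ref{sec:sheets}, $\Si_t$ is a flow as in Theorem \ref{theo:rescaled}. Given $t_i\to+\infty$, we write $\Si_{i,t}=\Si_{t_i+t}$.

\subsection{Standard facts}

The family $\sqrt{-\tau}\,\Si_{-\log(-\tau)}$, $-1\le\tau<0$, solves \eqref{eq:MCF}. The following results therefore apply to $\Si_t$. None of them uses \eqref{eq:hyp}.

\begin{itemize}
\item[(F1)] \emph{Area ratios} (\cite{Hui90}, \cite[(7)]{Il}). There is $N$ such that $\Area(\Si_t\cap B_r(x))\le Nr^2$ for all $t,x,r$.

\item[(F2)] \emph{Local Gauss--Bonnet estimate} (\cite[Theorem 3]{Il}). There is $C_0$, depending only on $N$ and the genus, such that
$\int_{\Si_t\cap B_R}|A|^2\le 2\int_{\Si_t\cap B_{2R}}H^2+C_0$ for all $t,R$.

\item[(F3)] \emph{Interior estimates} (\cite{EH}, \cite[Chapter 3]{Ec04}). If $r\le1$, $B_r(x)\subset B_R$ and $|A|\le 2/r$ in $B_r(x)\times[t-r^2,t]$, then $|\nabla^kA|\le C(k,R)\,r^{-k-1}$ on $\Si_t\cap B_{r/2}(x)$.

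\item[(F4)] \emph{Tangent flows} (\cite[Lemma 8 and Theorem 2]{Il}). Every sequence $t_i\to+\infty$ has a subsequence such that, for every $t\in\RR$, the area measure of $\Si_{i,t}$ converges to $m$ times the area measure of $\Si_\infty$. Here $\Si_\infty$ is a smooth properly embedded self-shrinker, possibly empty, and $m$ is a positive integer on each of its components. Both are independent of $t$.

\item[(F5)] \emph{Local regularity} (\cite{Wh05}). If $m=1$ on all of $\Si_\infty$ in (F4), then the curvature of $\Si_{i,t}$ is bounded on compact subsets of $\RR^3\times\RR$, uniformly for large $i$.
\end{itemize}

By (F1), (F2) and \eqref{eq:hyp},
\begin{equation}\label{eq:energy}
E_R:=\sup_{t\ge0}\int_{\Si_t\cap B_R}|A|^2\,d\mu<\infty\qquad\text{for every }R .
\end{equation}
Each component $\Si'$ of $\Si_\infty$ is two-sided, being properly embedded in $\RR^3$, and it inherits the bound (F1). Moreover,
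\begin{equation}\label{eq:one}
1\le\gamma(\Si')<\infty .
\end{equation}
For the lower bound, apply Huisken's monotonicity formula to $\sqrt{-\tau}\,\Si'$, centered at $(z,-1)$ with $z\in\Si'$. The monotone quantity tends to $1$ as $\tau\uparrow-1$, and to $\gamma(\Si')$ as $\tau\to-\infty$.

\subsection{The motion of the energy}

\begin{lem}\label{lem:transport}
If $B_r(x)\subset B_R$, then for all $s,t\ge0$,
\[
\int_{\Si_s\cap B_{r/2}(x)}|A|^2\,d\mu\le\int_{\Si_t\cap B_r(x)}|A|^2\,d\mu+C\Big(r^2+\frac{|t-s|}{r}\Big).
\]
\end{lem}

\begin{proof}
In the normal parametrization the metric evolves by $\dot g=2VA$. In dimension two, the variation formula for the scalar curvature gives
\[
\partial_t(K\,d\mu)=\tfrac12\big(\nabla^k\nabla^l\dot g_{kl}-\Delta\operatorname{tr}\dot g\big)\,d\mu=\nabla^k\nabla^l\big(V(A-Hg)_{kl}\big)\,d\mu .
\]
For $\varphi\in C_c^\infty(\RR^3)$ we have $\nabla^2\varphi=D^2\varphi-(D_\n\varphi)A$ on tangent vectors. Also $\langle A-Hg,A\rangle=-2K$. Integrating by parts twice, we get
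\begin{equation}\label{eq:K}
\frac d{dt}\int_{\Si_t}\varphi K\,d\mu=\int_{\Si_t}V\Big(\langle A-Hg,D^2\varphi\rangle+3K\,D_\n\varphi\Big)\,d\mu .
\end{equation}
Take $0\le\varphi\le1$ supported in $B_r(x)$ and equal to $1$ on $B_{r/2}(x)$, with $r|D\varphi|+r^2|D^2\varphi|\le C$. By \eqref{eq:hyp}, $|V|\le C$ in $B_R$. By (F1) and \eqref{eq:energy}, the right-hand side of \eqref{eq:K} is at most
\[
C\int_{\Si_t\cap B_r(x)}\Big(\frac{|A|}{r^2}+\frac{|A|^2}{r}\Big)d\mu\le C\,\frac{\sqrt{NE_R}+E_R}{r}
\]
in absolute value. The lemma follows, since $|A|^2=H^2-2K$ and $0\le\int\varphi H^2\,d\mu\le Cr^2$ at every time.
\end{proof}

\subsection{Weak compactness}

\begin{defi}\label{defi:tame}
A closed set $\cS\subset\RR^3\times\RR$ is \emph{tame} if for every $R$ there is $C$ with the following property. For every interval $I$ of length $h\in(0,1/C]$, the set $\cS_I\cap B_R$ can be covered by at most $C$ balls of radius $Ch$.
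\end{defi}

Let $\cS$ be tame. Letting $h\to0$, we see that each $\cS_t$ is locally finite. For a bounded interval $I$, the set $\cS_I\cap B_R$ is covered by $O(1/h)$ balls of radius $Ch$. Hence $\cS_I$ has zero area in any surface satisfying the bound (F1).

\begin{prop}\label{prop:compact}
Every sequence $t_i\to+\infty$ has a subsequence as in {\rm(F4)} for which there is a tame set $\cS$ with the following properties.
\begin{enumerate}
\item[(1)] Each point of $\cS$ is a limit of space-time points of the flows $\Si_{i,t}$ at which $|A|\to\infty$.
\item[(2)] Each $(x,t)\notin\cS$ has a neighborhood in which, for large $i$, the $i$-th flow is empty if $x\notin\Si_\infty$, and is a union of $m$ disjoint normal graphs over $\Si_\infty$ if $x\in\Si_\infty$. The graph functions tend to $0$ smoothly.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. The set $\cS$.} For $X\in\RR^3\times\RR$ put
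\[
\rho_i(X)=\min\Big\{1,\ \inf_Y\big(|X-Y|+|A|(Y)^{-1}\big)\Big\},
\]
where $Y$ runs over the space-time track of the $i$-th flow and $|X-Y|$ is the Euclidean distance in $\RR^4$. These functions are $1$-Lipschitz, so a subsequence converges locally uniformly. Let $\cS$ be the zero set of the limit. It is closed and satisfies (1).

Since $|A|\le1/\rho_i$, the curvature is uniformly bounded near any point outside $\cS$. By (F1) and (F3), the flows there are unions of boundedly many graphs with uniform bounds on all derivatives. The graphs are disjoint by embeddedness. By (F4) they converge to $\Si_\infty$ and their number is $m$. This proves (2).

\medskip
\emph{Step 2. Energy concentrates at the points of $\cS$.} Let $(x,s)\in\cS$ with $x\in B_R$, and choose $Y_i\to(x,s)$ as in (1). If some point within distance $2/|A|(Y_i)$ of $Y_i$ has curvature greater than $2|A|(Y_i)$, replace $Y_i$ by that point, and repeat. The total displacement is at most $4/|A|(Y_i)$, for the original $Y_i$, and the process stops because each flow is smooth.

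We obtain $Y_i=(y_i,s_i)\to(x,s)$ with $Q_i=|A|(Y_i)\to\infty$ and $|A|\le2Q_i$ in $B_{1/Q_i}(y_i)\times[s_i-Q_i^{-2},s_i]$. By (F3), $|\nabla A|\le CQ_i^2$ on $\Si_{i,s_i}\cap B_{1/(2Q_i)}(y_i)$. So $Q_i/2\le|A|\le 2Q_i$ on a geodesic disc of radius $1/(CQ_i)$ about $y_i$. Therefore there is $\epsilon=\epsilon(R)>0$ such that for large $i$,
\begin{equation}\label{eq:conc}
\int_{\Si_{i,s_i}\cap B_{1/Q_i}(y_i)}|A|^2\,d\mu\ge\epsilon .
\end{equation}

\emph{Step 3. $\cS$ is tame.} Let $I$ have length $h$, and fix $t\in I$. Let $C_1$ be the constant of Lemma \ref{lem:transport} for the ball $B_{R+1}$, and put $r=8C_1h/\epsilon$. Assume that $h$ is so small that $r\le1$ and $C_1r^2\le\epsilon/4$. For $x\in\cS_I\cap B_R$, \eqref{eq:conc} and Lemma \ref{lem:transport} give
\[
\int_{\Si_{i,t}\cap B_r(x)}|A|^2\,d\mu\ge\epsilon-C_1\Big(r^2+\frac{2h}{r}\Big)\ge\frac\epsilon2
\]
for all large $i$. By \eqref{eq:energy}, a disjoint family of such balls $B_r(x)$ has at most $2E_{R+1}/\epsilon$ members. Doubling the balls of a maximal family, we cover $\cS_I\cap B_R$.
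\end{proof}

\section{The separation of the sheets}\label{sec:sheets}

In this section we prove Theorem \ref{theo:rescaled}. One ingredient, Theorem \ref{theo:liouville}, is postponed to the next section.

\subsection{The separation scale}

Let $d_t$ be the intrinsic distance of $\Si_t$, taken to be $+\infty$ between different components.

\begin{defi}
For $x\in\Si_t$, with $\inf\emptyset=+\infty$, let
\begin{align*}
\sep(x,t)&=\inf\big\{|x-y| : y\in\Si_t,\ d_t(x,y)>2|x-y|\big\},\\
\delta(t)&=\sup\big\{r\in(0,1] : \gamma(\{\sep(\cdot,t)<r\})\le\tfrac12\big\}.
\end{align*}
\end{defi}

The sets $\{\sep(\cdot,t)<r\}$ are open in $\Si_t$. They are empty for small $r$, because $\Si_t$ is compact and embedded. Hence $\delta(t)>0$, and
\begin{equation}\label{eq:quantile}
\gamma(\{\sep(\cdot,t)<\delta(t)\})\le\tfrac12,\qquad \gamma(\{\sep(\cdot,t)<2\delta(t)\})>\tfrac12\ \ \text{if }\delta(t)<1 .
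\end{equation}

Let $t_i$ be a sequence satisfying the conclusion of Proposition \ref{prop:compact}, and let $\Si'$ be a component of $\Si_\infty$ with a fixed unit normal. Ordered by height, the local graphs over $\Si'$ fit together into functions $u_i^1<\dots<u_i^m$. These are defined on any given compact subset of $(\Si'\times\RR)\setminus\cS$ once $i$ is large. If $m\ge2$ and $1\le j<m$ is fixed, we call
\[
u_i=u_i^{j+1}-u_i^j>0
\]
a \emph{gap} over $\Si'$. The next two lemmas compare gaps with $\delta$ from below and from above.

\begin{lem}\label{lem:lower}
Let $u_i$ be a gap over $\Si'$, let $t\in\RR$, and let $0<r_i\le\delta(t_i+t)$. If $u_i(\cdot,t)/r_i$ converges pointwise on $\Si'\setminus\cS_t$ to a function $w$, then $\gamma(\{w\ge1\})\ge\frac12$.
\end{lem}

\begin{proof}
Let $P\subset\Si'\setminus\cS_t$ be compact. For $p\in P$, let $x,y\in\Si_{i,t}$ be the points over $p$ on the sheets $j$ and $j+1$. Then $|x-y|=u_i(p,t)$ tends to $0$ uniformly on $P$. On the other hand, a path in $\Si_{i,t}$ from $x$ to $y$ must leave the neighborhood in which the sheets are disjoint graphs. Its length is therefore bounded below, uniformly on $P$. So $\sep(x,t_i+t)\le u_i(p,t)$ for all $p\in P$ when $i$ is large.

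It follows that the part of the $j$-th sheet over $P_i=\{p\in P: u_i(p,t)<r_i\}$ lies in $\{\sep<\delta(t_i+t)\}$. Its Gaussian area is $(1+o(1))\gamma(P_i)$, so $\limsup\gamma(P_i)\le\frac12$ by \eqref{eq:quantile}. Fatou's lemma gives $\gamma(P\cap\{w<1\})\le\frac12$. Let $P$ exhaust $\Si'\setminus\cS_t$ and use \eqref{eq:one}.
\end{proof}

\begin{lem}\label{lem:upper}
Suppose that $\delta_i=\delta(t_i)\to0$. After passing to a subsequence, there are a component $\Si'$ with $m\ge2$, a gap $u_i$ over $\Si'$, and points $p_i\to p\in\Si'\setminus\cS_0$ such that $u_i(p_i,0)\le4\delta_i$.
\end{lem}

\begin{proof}
Remove from a large closed ball small open balls around the points of the locally finite set $\cS_0$. By (F1), this yields a compact set $U\subset\RR^3\setminus\cS_0$ with $\gamma(\Si_{t_i}\setminus U)<\frac12$ for all $i$. By \eqref{eq:quantile}, there are $x_i\in\Si_{t_i}\cap U$ and $y_i\in\Si_{t_i}$ with
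\[
|x_i-y_i|<2\delta_i,\qquad d_{t_i}(x_i,y_i)>2|x_i-y_i| .
\]
Along a subsequence, $x_i$ and $y_i$ converge to a point $p\in U$. By Proposition \ref{prop:compact}(2), $p$ lies on a component $\Si'$ of $\Si_\infty$. Each sheet converges smoothly near $p$, so if $x_i$ and $y_i$ lay on the same sheet, the ratio $d_{t_i}(x_i,y_i)/|x_i-y_i|$ would tend to $1$. Hence $m\ge2$, and we may assume that they lie on fixed sheets $k\ne l$.

Let $p_i,q_i$ be the projections of $x_i,y_i$ to $\Si'$. Near $p$ the signed distance to $\Si'$ is $1$-Lipschitz, the projection is Lipschitz, and $\nabla u_i^l\to0$. So at time $0$,
\[
|u_i^k(p_i)-u_i^l(p_i)|\le|u_i^k(p_i)-u_i^l(q_i)|+|u_i^l(q_i)-u_i^l(p_i)|\le(1+o(1))\,|x_i-y_i|\le4\delta_i .
\]
Any gap between the sheets $k$ and $l$ satisfies the same bound.
\end{proof}

\subsection{Construction of the auxiliary function}

We use the parabolic Harnack inequality \cite{KS} in the form obtained by applying it along a finite chain of cylinders.

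\begin{itemize}
\item[(F6)] Let $\mathcal O\subset\Si'\times\RR$ be open and precompact. Let $t\mapsto(c(t),t)$, $a\le t\le b$, be a continuous path in $\mathcal O$, with $a<b$. Then its initial point and end point have neighborhoods $\mathcal U$ and $\mathcal U'$ such that $\sup_{\mathcal U}u\le C\inf_{\mathcal U'}u$ for every positive solution $u$ of a linear uniformly parabolic equation on $\mathcal O$ with bounded coefficients. The constant depends on the equation only through its ellipticity and the bounds for its coefficients.
\end{itemize}

\begin{lem}\label{lem:limit}
In the situation of Lemma \ref{lem:upper}, a subsequence of $w_i=u_i/\delta_i$ converges locally smoothly on $(\Si'\times(-\infty,0))\setminus\cS$ to a solution $w\ge0$ of
\begin{equation}\label{eq:lin}
\partial_tw=\cL w+|A|^2w+\tfrac12w .
\end{equation}
\end{lem}

\begin{proof}
For normal graphs over $\Si'$, the rescaled flow is a quasilinear parabolic equation with smooth coefficients, and its linearization at $0$ is \eqref{eq:lin}; see \cite[Appendix A]{CM2}. Both $u_i^j$ and $u_i^{j+1}$ solve it and tend to $0$ smoothly. Subtracting the two equations, we find that $w_i>0$ solves a linear equation whose coefficients converge to those of \eqref{eq:lin}, locally smoothly on $(\Si'\times\RR)\setminus\cS$. By the interior Schauder estimates, it suffices to bound $w_i$ uniformly near each $(q,a)\notin\cS$ with $q\in\Si'$ and $a<0$.

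Since $\cS_{[a,0]}$ has zero area in $\Si'$, we can pick $z\in\Si'\setminus\cS_{[a,0]}$. The sets $\cS_a$ and $\cS_0$ are locally finite, so there are paths from $q$ to $z$ in $\Si'\setminus\cS_a$ and from $z$ to $p$ in $\Si'\setminus\cS_0$. As $\cS$ is closed, for small $h$ these paths miss $\cS_{[a,a+h]}$ and $\cS_{[-h,0]}$ respectively. Traverse the first during $[a,a+h]$, wait at $z$, and traverse the second during $[-h,0]$. This joins $(q,a)$ to $(p,0)$ in the complement of $\cS$. By (F6), $w_i\le Cw_i(p_i,0)\le4C$ near $(q,a)$ for all large $i$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:rescaled}}

\begin{prop}\label{prop:delta}
We have $\delta_*:=\inf\{\delta(n): n=0,1,2,\dots\}>0$.
\end{prop}

\begin{proof}
Suppose not. Since each $\delta(n)$ is positive, there are integers $t_i\to+\infty$ such that
\[
\delta_i=\delta(t_i)\to0,\qquad \delta_i\le\delta(n)\quad\text{for all integers }0\le n\le t_i .
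\]
Apply Proposition \ref{prop:compact}, Lemma \ref{lem:upper} and Lemma \ref{lem:limit} to this sequence. We obtain $w\ge0$ on $(\Si'\times(-\infty,0))\setminus\cS$ with $\partial_tw\ge\cL w+\frac12w$. For every integer $k\ge1$, Lemma \ref{lem:lower} with $t=-k$ and $r_i=\delta_i$ gives
\[
\gamma(\{w(\cdot,-k)\ge1\})\ge\tfrac12 .
\]
As $k\to\infty$, this contradicts Theorem \ref{theo:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rescaled}]
The conclusion is not affected if $t_i$ is replaced by its integer part, so we assume that the $t_i$ are integers. Pass to a subsequence as in Proposition \ref{prop:compact}. If some component has $m\ge2$, let $u_i$ be a gap over it. Then $u_i(\cdot,0)/\delta_*\to0$ away from $\cS_0$, which contradicts Lemma \ref{lem:lower} with $t=0$ and $r_i=\delta_*$.

Thus $m=1$ everywhere. By (F5) and Proposition \ref{prop:compact}(1), $\cS$ is empty. Proposition \ref{prop:compact}(2) now says that the convergence is smooth and of multiplicity one. The limit is nonempty because $d(\Si_t,0)$ is bounded.
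\end{proof}

\section{Supersolutions away from the singular set}\label{sec:singular}

In this section $\Si\subset\RR^3$ is any properly embedded surface without boundary such that $\Area(\Si\cap B_r(x))\le Nr^2$ for all $x$ and $r$. In particular $\gamma(\Si)<\infty$. We fix a tame set $\cS$. Functions are smooth on $(\Si\times(-\infty,0))\setminus\cS$, and nothing is assumed about their growth near $\cS$ or at infinity. At each time they are defined outside a locally finite set.

\begin{theo}\label{theo:liouville}
If $w\ge0$ and $\partial_tw\ge\cL w+\frac12w$, then $\gamma(\{w(\cdot,t)\ge1\})\to0$ as $t\to-\infty$.
\end{theo}

The theorem follows from a monotonicity property.

\begin{lem}\label{lem:mono}
If $v\ge0$ and $\partial_tv\ge\cL v$, then $\int_\Si e^{-v(\cdot,t)}\,d\gamma$ is nonincreasing in $t$.
\end{lem}

\begin{proof}
The function $f=e^{-v}$ satisfies $0<f\le1$ and
\[
\partial_tf-\cL f\le-f|\nabla v|^2\le-|\nabla f|^2 .
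\]
Let $I=[s,s+h]\subset(-\infty,0)$. If $\varphi$ is a Lipschitz function on $\Si$ whose support is compact and disjoint from $\cS_I$, then on $I$ we have
\begin{equation}\label{eq:test}
\frac d{dt}\int_\Si f\varphi^2\,d\gamma\le\int_\Si\big(-2\varphi\langle\nabla\varphi,\nabla f\rangle-\varphi^2|\nabla f|^2\big)\,d\gamma\le\int_\Si|\nabla\varphi|^2\,d\gamma .
\end{equation}

Fix $R>2$ and $\psi\in C_c^\infty(B_R)$ with $0\le\psi\le1$, $|D\psi|\le1$ and $\psi=1$ on $B_{R-2}$. If $h$ is small, depending on $R$ but not on $s$, tameness lets us cover $\cS_I\cap B_R$ by at most $C$ balls $B_{Ch}(z_k)$, where $Ch<h^{3/4}$. Let $\chi(r)$ be $0$ for $r\le h^{3/4}$, be $1$ for $r\ge h^{2/3}$, and be linear in $\log r$ in between. Put $\eta(x)=\min_k\chi(|x-z_k|)$, or $\eta=1$ if there are no balls.

The transition region of $\chi$ is covered by $O(|\log h|)$ dyadic annuli, and $|\chi'(r)|=12/(r|\log h|)$ there. The area bound therefore gives
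\[
\int_\Si|\nabla\eta|^2\,d\gamma\le\frac{C}{|\log h|},\qquad \gamma(\{\eta<1\})\le Ch^{4/3}.
\]
Integrate \eqref{eq:test} over $I$ with $\varphi=\psi\eta$. Since $0<f\le1$, dropping $\eta$ from the terms at the two ends of $I$ costs at most $\gamma(\{\eta<1\})$. Hence
\[
\int_\Si f\psi^2\,d\gamma\,\Big|_{t=s}^{t=s+h}\le2h\,\gamma(\Si\setminus B_{R-2})+\frac{Ch}{|\log h|}+Ch^{4/3}.
\]
The last two terms are $o(h)$, uniformly in $s$. Given $a<b<0$, divide $[a,b]$ into intervals of equal length $h$, add the inequalities, and let $h\to0$. We obtain
\[
\int_\Si f\psi^2\,d\gamma\,\Big|_{t=a}^{t=b}\le2(b-a)\,\gamma(\Si\setminus B_{R-2}).
\]
The lemma follows by letting $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:liouville}]
For $\theta>0$, Lemma \ref{lem:mono} applies to $v=\theta e^{-t/2}w$. So $\int_\Si(1-e^{-v})\,d\gamma$ is nondecreasing, and for $t<-1$,
\[
\big(1-\exp(-\theta e^{-t/2})\big)\,\gamma(\{w(\cdot,t)\ge1\})\le\int_\Si\big(1-\exp(-\theta e^{1/2}w(\cdot,-1))\big)\,d\gamma .
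\]
The first factor on the left tends to $1$ as $t\to-\infty$. The right-hand side does not depend on $t$, and it tends to $0$ as $\theta\to0$ by dominated convergence.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The surfaces
\[
\Si_s=e^{s/2}\big(M_{T-e^{-s}}-x_0\big),\qquad s\ge-\log T,
\]
move by \eqref{eq:RMCF}, and \eqref{eq:typeI} says that $|H|\le\Lambda$ on them. Since the flow reaches $x_0$ at time $T$, comparison with shrinking spheres gives $d(M_t,x_0)\le2\sqrt{T-t}$ (\cite[Corollary 3.6]{Ec04}). Thus $d(\Si_s,0)\le2$, and Theorem \ref{theo:rescaled} applies after a translation in time. With $s_j=2\log c_j$ we have
\[
M_t^j=\sqrt{-t}\;\Si_{s_j-\log(-t)} .
\]
The conclusion of Theorem \ref{theo:rescaled} for the sequence $s_j$ is therefore the assertion of Theorem \ref{theo:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
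Suppose that $\sqrt{T-t}\,\max_{M_t}|H|\to0$, and apply Theorem \ref{theo:main} at a singular point $(x_0,T)$. The limit $\Si$ has $H=0$, and hence $\langle x,\n\rangle=0$. So $\Si$ is a smooth properly embedded cone, that is, a plane through the origin. As the multiplicity is one, the Gaussian density at $(x_0,T)$ equals $1$. By White's regularity theorem \cite{Wh05}, the curvature then stays bounded near $(x_0,T)$, a contradiction.
\end{proof}

\end{document}
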